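\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Torelli Group and Irreducible Unitary Representations\\ from $\PSL(2,\R)$ Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
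\maketitle

\begin{abstract}
We prove that, for a closed surface of genus $g\ge 3$, the unitary representation of the mapping class group on $L^2$ of the Euler class zero $\PSL(2,\R)$ character variety has exactly two irreducible summands. For Euler number $0<|k|\le 2g-4$, the representation on $L^2$ of the characters with an elliptic simple closed curve is irreducible, so that Goldman's ergodicity conjecture for these components is equivalent to irreducibility. The resulting $2g-2$ representations are pairwise inequivalent. They remain irreducible and inequivalent on every finite index subgroup and, when $g\ge4$, on the Torelli group.
\end{abstract}

\section{Introduction}

A measure preserving action can be studied through its invariant sets or, much more finely, through the invariant subspaces of $L^2$. We carry out the second study for the mapping class group $\Mod(S)$ of a closed oriented surface $S$ of genus $g$, acting on representations of $\pi=\pi_1(S)$ by isometries of the hyperbolic plane.

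Our \emph{space of characters} is
\[
\X \overset{\mathrm{def}}{=}\{\rho:\pi\to\PSL(2,\R)\text{ non-elementary}\}/\PSL(2,\R).
\]
This is a real analytic manifold with a $\Mod(S)$-invariant symplectic form \cite{G84}, whose volume we denote by $\mu$. The Euler number divides it into pieces $\X_k$ with $|k|\le 2g-2$, and the two extreme pieces are copies of Teichm\"uller space \cite{G88}. Conjugation by an orientation reversing isometry defines a fixed point free involution $\iota$ of $\X$. It preserves $\mu$, commutes with $\Mod(S)$, and carries $\X_k$ to $\X_{-k}$.

Goldman's conjecture \cite[Conjecture 3.1]{G06} predicts ergodicity on each non-extreme piece. Define the \emph{elliptic locus} to be the open set
\[
\E_k\overset{\mathrm{def}}{=}\{\rho\in\X_k:\text{ some simple closed curve is elliptic for }\rho\}.
\]
March\'e and Wolff proved that $\Mod(S)$ is ergodic on $\E_k$ when $g\ge3$ and $|k|<2g-2$ \cite[Theorem 1.6]{MW}. The conjecture thus reduces to showing that $\E_k$ is conull in $\X_k$, which is the almost everywhere form of a question of Bowditch \cite[Question C]{Bow}. Bobb, Farre and Smillie used the Torelli group to find elliptic separating curves near the diagonal characters \cite{BFS}. Lin then answered Bowditch's question throughout Euler class zero \cite[Theorem 1.2]{Lin}, so that $\E_0$ is conull in $\X_0$, and Wan proved the conjecture for small non-zero Euler numbers \cite{Wan}.

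Ergodicity says only that the multiplication operators commuting with the action are scalar. It leaves room for many other commuting operators: the action of $\SL(2,\Z)$ on $\R^2$ is ergodic and commutes with every dilation. For compact structure groups, Goldman asked for the decomposition of $L^2$ into irreducible representations \cite[\S2]{G06}. Our main theorem answers the corresponding question on
\[
\E\overset{\mathrm{def}}{=}\bigcup_{|k|\le 2g-4}\E_k .
\]

\begin{theorem}\label{thm:main}
Let $\Gamma\le\Mod(S)$, and suppose that either
\begin{enumerate}[(i)]
\item $g\ge3$ and $\Gamma$ contains a non-trivial power of each Dehn twist about a non-separating curve, or
\item $g\ge4$ and $\Gamma$ contains a non-trivial power of each Dehn twist about a separating curve.
\end{enumerate}
Then the bounded operators on $L^2(\E,\mu)$ that commute with $\Gamma$ are exactly those of the form
\[
f\longmapsto uf+v\,(f\circ\iota),
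\]
where $u$ and $v$ are functions of the Euler number. In particular, the $\iota$-even and $\iota$-odd parts of $L^2(\E_0)$ and the spaces $L^2(\E_k)$, for $1\le k\le 2g-4$, are pairwise inequivalent irreducible representations of $\Gamma$.
\end{theorem}

Case (i) includes all subgroups of finite index. Case (ii) includes the Torelli group and the Johnson kernel.

\begin{corollary}\label{cor:goldman}
For $\Gamma$ as above, $L^2(\X_0)$ is the sum of two inequivalent irreducible representations of $\Gamma$. For $0<|k|\le2g-4$, Goldman's conjecture holds on $\X_k$ if and only if $L^2(\X_k)$ is irreducible under $\Gamma$.
\end{corollary}

The theorem also determines the measurable symmetries and the measure preserving quotients of these actions.

\begin{corollary}\label{cor:rigid}
Let $\Gamma$ be as above and let $|k|,|k'|\le 2g-4$. Up to null sets, the following hold.
\begin{enumerate}[(a)]
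\item Every $\Gamma$-equivariant Borel isomorphism $\E_k\to\E_{k'}$ preserving the measure class is the identity or $\iota$.
\item A $\Gamma$-invariant $\sigma$-algebra of Borel subsets of $\E_k$ on which $\mu$ is $\sigma$-finite contains every Borel set, unless $k=0$ and it consists of the $\iota$-invariant ones.
\end{enumerate}
\end{corollary}

We do not prove that $\E_k$ is conull in any new case. The Euler numbers $\pm(2g-3)$, genus two, and the Torelli group in genus three are not covered.

The idea is to find multiplication operators in the von Neumann algebra generated by $\Gamma$. Where a curve $\gamma$ is elliptic, its Dehn twist rotates a family of circles. Take a function with mean zero on these circles, twist it $n$ times, and average the result over the circles of a second curve $\delta$. The averages usually decay quickly. However, if a circle of $\delta$ is tangent to a level set of the trace of $\gamma$, they decay like $n^{-1/2}$, which just fails to be square summable. Square summability is expressed in terms of the representation alone, so the representation remembers where the tangencies are (Proposition \ref{prop:tangency}). We then show that this information determines a character up to $\iota$.

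The passage from Dehn twists to circle actions is due to Goldman \cite{G97}; see also \cite{GX,MW}, and \cite{FuM} for separating twists. Proving irreducibility by means of weak limits of the action is a familiar strategy for boundary representations \cite{BM}. The ergodicity theorem of March\'e and Wolff is an input to our proof.

\subsection*{AI disclosure}
The results and the text of this paper were produced by an AI system. The proofs use no computer calculations.

\section{Twist flows}

A \emph{curve} is an isotopy class of essential simple closed curves. Two curves \emph{cross} if their geometric intersection number $i(\alpha,\beta)$ is positive. We write $\tau_\alpha$ for the Dehn twist about $\alpha$, and refer to \cite{FM} for the standard facts about curves and twists that we use.

\subsection{Bending}

A local choice of lift of $\rho(\alpha)$ to $\SL(2,\R)$ defines the analytic function $\tr_\alpha$ on $\X$ up to sign. Bending along $\alpha$ by
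\[
\exp\Bigl(\tfrac t2\bigl(\rho(\alpha)-\rho(\alpha)^{-1}\bigr)\Bigr)
\]
defines a local flow, whose generator $V_\alpha$ is determined up to the same sign. By \cite{G86}, $V_\alpha$ is a constant multiple of the Hamiltonian vector field of $\tr_\alpha$. The flow preserves $\mu$ and the traces of curves that do not cross $\alpha$.

On the open set where every component of $S\setminus\alpha$ has non-elementary image, the flow is complete, and $V_\alpha\ne0$ as long as $\rho(\alpha)\neq1$. If $\tr_\alpha=2\cos(\theta/2)$ with $0<\theta<2\pi$, then
\begin{equation}\label{eq:times}
\text{the flow has period }\frac{2\pi}{2\sin(\theta/2)},\qquad\text{and $\tau_\alpha$ is its time }\frac{\theta}{2\sin(\theta/2)}\text{ map.}
\end{equation}
If $\tr_\alpha=2\cosh(\ell/2)$, then $\tau_\alpha$ is the time $\ell/(2\sinh(\ell/2))$ map, with the value $1$ at $\ell=0$.

Let $E_\alpha\subset\E$ be the part of this open set where $0<|\tr_\alpha|<2$ and the Euler number has modulus at most $2g-4$. Define $\theta_\alpha:E_\alpha\to(0,\pi)$ by $|\tr_\alpha|=2\cos(\theta_\alpha/2)$. Choosing the lift of positive trace and rescaling time, we obtain a measure preserving action $\Phi_\alpha$ of $\R/2\pi\Z$ on $E_\alpha$. It commutes with $\iota$, and $\tau_\alpha=\Phi_\alpha^{\theta_\alpha}$. We call its orbits \emph{$\alpha$-circles}.

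\subsection{Generic characters}

\begin{lemma}\label{lem:degree}
Let $\rho$ be faithful, let $\rho(\alpha)$ be non-parabolic, and let $r=i(\alpha,\beta)>0$. After bending along $\alpha$ by the element of the centralizer with eigenvalues $\zeta^{\pm1}$, the trace of $\beta$ is
\[
c_0\zeta^r+c_1\zeta^{r-2}+\dots+c_r\zeta^{-r},\qquad\text{with }c_0c_r\neq0.
\]
In particular, if $\rho(\alpha)$ is hyperbolic, then $|\tr_\beta(\tau_\alpha^n\rho)|\to\infty$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
One period of a lift of $\beta$ to the universal cover meets $r$ lifts of $\alpha$. The trace in question is that of a product $D^{\pm1}M_1\cdots D^{\pm1}M_r$, where $D=\mathrm{diag}(\zeta,\zeta^{-1})$ and each $M_j$ compares the eigenbases attached to two consecutive lifts of $\alpha$. The stabilizers of two distinct lifts generate a non-abelian free group, so their images have no common eigenvector. Hence no entry of $M_j$ vanishes. Both $c_0$ and $c_r$ are products of such entries.
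\end{proof}

Call $\rho$ \emph{generic} if it is faithful, no curve is parabolic, and distinct curves have distinct squared traces. If $\alpha$ is elliptic for a generic $\rho\in\E$, then $\rho\in E_\alpha$ and $\theta_\alpha(\rho)/\pi$ is irrational.

\begin{lemma}\label{lem:generic}
Almost every character is generic. Moreover $d\tr_\alpha\neq0$ almost everywhere, and if $\alpha$ crosses $\beta$, then $V_\alpha\tr_\beta\ne0$ almost everywhere.
\end{lemma}

\begin{proof}
An analytic function that is non-zero on a dense set is non-zero almost everywhere. Faithful representations are dense in the space of homomorphisms $\pi\to\PSL(2,\R)$ \cite{DK}, so they are conull. At a faithful character $V_\alpha\neq0$, so the level sets of $\tr_\alpha$ are null. Lemma \ref{lem:degree} now gives the last assertion. Finally, if $\beta\ne\beta'$, choose $\alpha$ with $i(\alpha,\beta)\neq i(\alpha,\beta')$. By Lemma \ref{lem:degree}, the functions $\tr_\beta^2$ and $\tr_{\beta'}^2$ differ along almost every orbit of $V_\alpha$.
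\end{proof}

\subsection{Fourier modes}

All operators act on $L^2(\E)$. Put $U_\alpha f=f\circ\tau_\alpha$. A function supported in $E_\alpha$ has \emph{mode $j$} if $f\circ\Phi_\alpha^t=e^{ijt}f$, and in that case
\[
U_\alpha^nf=e^{ijn\theta_\alpha}f .
\]
Let $P_\alpha$ be the orthogonal projection onto mode zero. It averages over $\alpha$-circles and vanishes off $E_\alpha$. Let $N_\alpha=\one_{E_\alpha}-P_\alpha$ be the projection onto the sum of the non-zero modes.

\begin{lemma}\label{lem:fixed}
For every $m\ge1$, the operator $P_\alpha$ is the projection onto the fixed vectors of $U_\alpha^m$.
\end{lemma}

\begin{proof}
Let $f$ be fixed. Its non-zero modes vanish because $e^{ijm\theta_\alpha}\neq1$ almost everywhere. The measure $|f|^2\mu$ is finite and invariant, whereas by Lemma \ref{lem:degree} almost no character with $\alpha$ hyperbolic is recurrent. So $f$ vanishes off $E_\alpha$. The converse is clear.
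\end{proof}

Since $d\theta_\alpha\ne0$ almost everywhere, the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\int_{E_\alpha}e^{i\lambda\theta_\alpha}f\,d\mu\to0\quad\text{as }|\lambda|\to\infty,\qquad f\in L^1(E_\alpha).
\end{equation}
We also need a version of this along the circles of another curve.

\begin{lemma}\label{lem:osc}
\begin{enumerate}[(a)]
\item If $f\in C_c^\infty(E_\alpha)$ and $V_\beta\theta_\alpha\neq0$ on $\supp f\cap\{|\tr_\beta|\le2\}$, then $\|P_\beta(e^{i\lambda\theta_\alpha}f)\|=O(1/|\lambda|)$.
\item If $\alpha$ crosses $\beta$, then $\|P_\beta(e^{i\lambda\theta_\alpha}f)\|\to0$ as $|\lambda|\to\infty$, for every $f\in L^2(E_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may cut off $f$, without changing it on $\{|\tr_\beta|\le2\}$, so that $V_\beta\theta_\alpha\neq0$ on its support. With $h=f/V_\beta\theta_\alpha$, we have
\[
i\lambda\,e^{i\lambda\theta_\alpha}f=V_\beta\bigl(e^{i\lambda\theta_\alpha}h\bigr)-e^{i\lambda\theta_\alpha}V_\beta h,
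\]
where each term is independent of the sign of $V_\beta$. The first term on the right is annihilated by $P_\beta$, and the norm of the second does not depend on $\lambda$. For (b), the functions allowed in (a) are dense in $L^2(E_\alpha)$ by Lemma \ref{lem:generic}.
\end{proof}

\section{Tangencies in a four-holed sphere}\label{sec:tangency}

This section contains the main analytic argument. We define an open set $W$ in terms of two curves $\gamma$ and $\delta$, and then recover $W$ from the operators $U_\gamma$, $P_\gamma$ and $P_\delta$.

\subsection{Trace coordinates}

Let $Y\subset S$ be a four-holed sphere such that every component of $S\setminus Y$ has negative Euler characteristic. Write $\pi_1(Y)=\langle A,B,C,D\mid ABCD\rangle$ with peripheral generators, and let $\gamma$ and $\delta$ be the curves $AB$ and $BC$.

Let $\X^Y$ be the set of characters with Euler number of modulus at most $2g-4$ for which each component of $S\setminus Y$ has non-elementary image, and the four boundary traces of $Y$ are non-zero and have independent differentials. It is open and invariant under the flows of $V_\gamma$ and $V_\delta$. It is conull in these components by Lemma \ref{lem:generic}, since each boundary curve is crossed by a curve that misses the other three.

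On $\X^Y$, lift $\rho|_{\pi_1(Y)}$ to $\SL(2,\R)$ so that $A$, $B$ and $C$ have positive trace. Let $a,b,c,d,x,y,z$ be the traces of $A,B,C,D,AB,BC,CA$. They satisfy Fricke's relation $F=0$, where
\[
F=x^2+y^2+z^2+xyz-(ab+cd)x-(bc+ad)y-(ca+bd)z+a^2+b^2+c^2+d^2+abcd-4.
\]
Both flows preserve $a,b,c,d$. The trace identities give $\tr(BABC)-\tr(BCAB)=2z+xy-ca-bd$, and with the analogous identities this yields
\begin{equation}\label{eq:fields}
V_\gamma(x,y,z)=\pm(0,F_z,-F_y),\qquad V_\delta(x,y,z)=\pm(-F_z,0,F_x).
\end{equation}
Thus $V_\gamma$ projects to an affine vector field on the $(y,z)$-plane, tangent to the conic $F=0$. For $|x|<2$, this conic is either a point or an ellipse, and an ellipse is traversed exactly once in the period \eqref{eq:times}. The same holds for $V_\delta$ in the $(x,z)$-plane. Define
\[
W\overset{\mathrm{def}}{=}\{\rho\in E_\gamma\cap\X^Y:\text{ the maximum or the minimum of $y$ on the $\gamma$-circle of $\rho$ lies in }(-2,2)\}.
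\]
This set is open and invariant under $\Phi_\gamma$ and $\iota$.

\begin{lemma}\label{lem:nonempty}
For every $|k|\le 2g-4$, the set $W\cap\X_k$ contains a character for which the boundary curves of $Y$ are hyperbolic.
\end{lemma}

\begin{proof}
Choose hyperbolic elements $A_0,B_0$ generating a non-elementary group, with $A_0B_0$ elliptic of infinite order. Send $(A,B,C,D)$ to $(A_0,B_0,B_0^{-1},A_0^{-1})$. Along the $\gamma$-circle, $y$ is the trace of the commutator of $B_0$ with a rotation, so its minimum is $2$. The relative Euler number on $Y$ is zero, as one sees by moving $B_0$ to $A_0$ through hyperbolic elements.

Now multiply the image of $C$ on the right by a small non-trivial rotation, and adjust the image of $D$. This makes $\delta$ elliptic, so the minimum of $y$ moves into $(0,2)$. The boundary stays hyperbolic and the relative Euler number stays zero.

A pair of pants with any prescribed positive boundary lengths has representations of each relative Euler number $-1,0,1$, and relative Euler numbers add under gluing \cite{G88}. Since $S\setminus Y$ is a union of $2g-4$ pairs of pants, our representation extends to $\pi$ with Euler number $k$. A small perturbation puts it in $\X^Y$, hence in $W$.
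\end{proof}

\begin{remark}
This lemma is the only reason for the restriction $|k|\le2g-4$.
\end{remark}

The rest of the section proves the following.

\begin{proposition}\label{prop:tangency}
Fix $m\ge1$, and let
\[
\mathcal D=\Bigl\{f\in L^2(\E):P_\gamma f=0\ \text{ and }\sum_{n\ge1,\ m\mid n}\|P_\delta U_\gamma^nf\|^2<\infty\Bigr\}.
\]
Then the closure of $\mathcal D$ is $\{f: P_\gamma f=0\text{ and }\one_Wf=0\}$.
\end{proposition}

\subsection{Good tangencies}

The polynomial $\Delta=F_z^2-4F$ does not involve $z$. It is quadratic in $x$ with leading coefficient $y^2-4$, and quadratic in $y$ with leading coefficient $x^2-4$. Its roots in $x$ are the extreme values of $x$ on a $\delta$-circle, and its roots in $y$ are the extreme values of $y$ on a $\gamma$-circle.

Let $p\in E_\gamma\cap E_\delta\cap\X^Y$ satisfy $F_z(p)=0$. Denote the roots of $\Delta$ in $x$ by $x_+=x(p)$ and $x_-$. We call $p$ a \emph{good tangency} if these roots are distinct and, as functions of $(y,a,b,c,d)$, they satisfy
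\begin{equation}\label{eq:good}
x_\pm\notin\{0,\pm2\},\qquad \frac{\partial x_\pm}{\partial y}\neq0,\qquad dx_+\wedge dx_-\ne0 .
\end{equation}

\begin{lemma}\label{lem:good}
For almost every $\rho\in W$, the $\gamma$-circle of $\rho$ contains a good tangency. For almost every $\rho\in E_\gamma\setminus W$, both extreme values of $y$ on the $\gamma$-circle of $\rho$ have modulus greater than $2$.
\end{lemma}

\begin{proof}
The sum and product of $x_\pm$ are rational functions of $(y,a,b,c,d)$. At $y=c=d=0$ they equal $ab$ and $a^2+b^2-4$, so they are algebraically independent. Hence, off a proper algebraic subset, the roots are distinct and the first and third conditions in \eqref{eq:good} hold. If $\partial x_\pm/\partial y$ vanished on an open set, then $\Delta(x_\pm,\cdot)$ would be the zero polynomial, forcing $x_\pm^2=4$ there. So the second condition also holds off a semialgebraic set of dimension at most $4$.

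It follows that the solutions $(x,y,a,b,c,d)$ of $\Delta=0$ with $|y|<2$ for which one of our conditions fails, or $y=0$, form a set of dimension at most $4$. Its projection to the $(x,a,b,c,d)$-space is null. So is the zero set of each of the non-zero polynomials $\Delta(x,\pm2)$. Finally, $(x,a,b,c,d):\X^Y\to\R^5$ is a submersion wherever $V_\delta x\ne0$, hence almost everywhere. Preimages of null sets are therefore null.
\end{proof}

Fix a good tangency $p_+$. Let $\mathcal C$ be its $\delta$-circle, and let $p_-$ be the other zero of $F_z$ on $\mathcal C$. At $p_\pm$ we have $F_x\neq0$, because the ellipse is non-degenerate, and $F_y\neq0$, because $\partial x_\pm/\partial y=-F_y/F_x$. By \eqref{eq:fields}, the set $\{F_z=0\}$ is therefore a hypersurface $Z_\pm$ near $p_\pm$, transverse to both flows.

The functions $y,a,b,c,d$ have independent differentials wherever $V_\gamma y\neq0$. Since they are $\Phi_\delta$-invariant, this holds along all of $\mathcal C$. So $x_+$ and $x_-$ are $\Phi_\delta$-invariant functions with independent differentials on a neighborhood of $\mathcal C$ in $\X$. On this neighborhood, define $\psi\in(0,\pi)$ by
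\[
|x_+|=2\cos(\psi/2).
\]
Then $\psi=\theta_\gamma$ on $Z_+$. Since $\psi$ is a function of $(y,a,b,c,d)$ with $\partial\psi/\partial y\neq0$, equation \eqref{eq:fields} gives
\begin{equation}\label{eq:psi}
V_\gamma\psi\ne0\ \text{ on }\mathcal C\setminus\{p_+,p_-\},\qquad V_\gamma^2\psi\neq0\ \text{ at }p_\pm .
\end{equation}

\subsection{An almost orthogonality estimate}

We write $U=U_\gamma$ for the remainder of this section.

\begin{lemma}\label{lem:sum}
There is a $\Phi_\delta$-invariant neighborhood $O$ of $\mathcal C$ such that, for all $\chi\in C_c^\infty(O)$ and all integers $l\ne0$,
\[
\Bigl\|\sum_{1\le n\le N,\ m\mid n}n^{-1/2}\,U^{-n}\bigl(\chi e^{iln\psi}\bigr)\Bigr\|=O(\log N).
\]
\end{lemma}

\begin{proof}
By compactness of $\mathcal C$ and a partition of unity, it suffices to treat $\chi$ supported in a small neighborhood of a point $q\in\mathcal C$. Put $G_n=\chi e^{iln\psi}$. For $n>n'$, put $s=n-n'$ and $I_{n,n'}=\langle G_n,U^sG_{n'}\rangle$. The diagonal terms contribute $O(\log N)$ to the square of the norm, so we must show that
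\begin{equation}\label{eq:goal}
\sum_{1\le n'<n\le N}(nn')^{-1/2}|I_{n,n'}|=O(\log^2N).
\end{equation}
Implicit constants may depend on $\chi$ and $l$.

Since $(F_y,F_z)\neq0$ at $q$, each nearby conic meets a small square around the image of $q$ in the $(y,z)$-plane in a single arc. A nearby orbit of $V_\gamma$ projects injectively to its conic. We may therefore choose a flow box around $q$ that meets each orbit in at most one segment. Give it coordinates $(x,t,w)$, with $|t|<\epsilon$ and $V_\gamma=\partial_t$. After changing the signs of $x$ and $V_\gamma$ if necessary, we assume $x(q)\ge0$. Take $\epsilon<1/4$, so small that the time realizing $\tau_\gamma$ exceeds $2\epsilon$ on the box. Then points of the box with $x\ge2$ never return to it under $\tau_\gamma$. This proves \eqref{eq:goal} when $x(q)>2$. Two cases remain.

\medskip\noindent
\emph{Case 1: $x(q)\le2$ and $q\ne p_\pm$.} By \eqref{eq:psi}, we may assume that $|\partial_t\psi|$ is bounded below on the box. Write $x=2\cos(\theta/2)$ where $x<2$. By \eqref{eq:times}, if $\tau_\gamma^s(x,t,w)$ lies in the box, then it equals $(x,t+u_j(x),w)$ for some integer $j\ne0$, where
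\[
u_j(x)=\frac{s\theta-2\pi j}{2\sin(\theta/2)}\in(-2\epsilon,2\epsilon).
\]
The sets $\{|u_j|<2\epsilon\}$ are disjoint intervals, each bounded away from $x=2$. On each of them $u_j$ has an inverse $x_j(u)$, which satisfies
\[
x_j'=-\frac{4-x_j^2}{2s-ux_j}.
\]
Hence $x_j'=O(1/s)$ and $x_j''=O(|x_j'|)$, uniformly in $j$ and $s$.

Replace the variable $x$ by $t'=t+u_j(x)$. If $\varrho$ is the density of $\mu$, then
\[
I_{n,n'}=\sum_j\int\chi(x,t,w)\overline{\chi(x,t',w)}\,
e^{il\left(n\psi(x,t,w)-n'\psi(x,t',w)\right)}\varrho\,|x_j'(t'-t)|\,dt\,dt'\,dw,
\]
with $x=x_j(t'-t)$. The first derivative of the phase in $t$ is $ln\,\partial_t\psi+O(n/s)$, and the second is $O(n)$. For $s$ larger than a constant $s_0$, one integration by parts in $t$ gives
\[
|I_{n,n'}|\lesssim\frac1n\sum_j\int|x_j'(u)|\,du\lesssim\frac1n .
\]
These terms contribute $O(\log N)$ to \eqref{eq:goal}. So do the terms with $s\le s_0$, by the trivial bound on $I_{n,n'}$.

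\medskip\noindent
\emph{Case 2: $q=p_\pm$ and $0<x(q)<2$.} Near the $\gamma$-circle of $q$, use coordinates $(\theta,t,w)$ in which $\theta=\theta_\gamma$ and $\Phi_\gamma$ translates $t\in\R/2\pi\Z$. The density $\varrho$ is independent of $t$. By \eqref{eq:psi}, we may assume that $\chi$ is supported in a box on which $|\partial_t^2\psi|$ is bounded below.

Let $\widehat G_n(j)$ be the $j$th Fourier coefficient of $G_n$ in $t$. The second derivative of its phase $ln\psi-jt$ does not depend on $j$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} therefore gives
\[
\bigl|\partial_\theta^r\widehat G_n(j)\bigr|\lesssim n^{r-1/2},\qquad r=0,1,2,
\]
uniformly in $j$. By Parseval's identity,
\[
I_{n,n'}=2\pi\sum_j\int\widehat G_n(j)\,\overline{\widehat G_{n'}(j)}\,e^{-ijs\theta}\varrho\,d\theta\,dw .
\]
We estimate the terms with $|j|s\le n$ directly, and integrate the others twice by parts in $\theta$. This gives
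\[
|I_{n,n'}|\lesssim(nn')^{-1/2}\sum_j\min\Bigl(1,\frac{n^2}{j^2s^2}\Bigr)\lesssim(nn')^{-1/2}\,\frac ns .
\]
The left side of \eqref{eq:goal} is thus at most a constant times $\sum_{n',s\le N}1/(n's)=O(\log^2N)$.
\end{proof}

\subsection{Detecting the tangencies}

\begin{proof}[Proof of Proposition \ref{prop:tangency}]
Let $H\subset\E\cap\X^Y$ be the open set on which $|x|>2$ and both extreme coefficients of $y$, in the expansion of Lemma \ref{lem:degree}, are non-zero. It is conull in $\E\setminus E_\gamma$. For $f\in C_c^\infty(H)$, the function $U^nf$ vanishes on $\{|y|\le2\}$ once $n$ is large, so $f\in\mathcal D$.

Next, let $f$ be smooth, of a non-zero mode, and compactly supported in the part of $E_\gamma\cap\X^Y$ where both extreme values of $y$ have modulus greater than $2$. Then $F_z\ne0$ on $\supp f\cap\{|y|\le2\}$. By \eqref{eq:fields} and Lemma \ref{lem:osc}(a), we have $\|P_\delta U^nf\|=O(1/n)$, so again $f\in\mathcal D$. By Lemma \ref{lem:good}, the functions of these two kinds span a dense subspace of $\{f:P_\gamma f=0,\ \one_Wf=0\}$.

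It remains to show that every element of $\mathcal D$ vanishes on $W$. Fix a good tangency $p_+$. Shrink the neighborhood $O$ of Lemma \ref{lem:sum} so that $Z_+\cap O$, which we still call $Z_+$, is a small connected cross-section for both circle actions. Fix $l\neq0$ and a $\Phi_\delta$-invariant function $\chi\in C_c^\infty(O)$. Put $G_n=\chi e^{iln\psi}$ and
\[
h_N=\frac1{\log N}\sum_{1\le n\le N,\ m\mid n}n^{-1/2}\,U^{-n}G_n .
\]
By Lemma \ref{lem:sum}, the sequence $h_N$ is bounded in $L^2$.

\begin{claim}\label{clm:limit}
There are a constant $\kappa\ne0$ and a smooth positive density $\nu$ on $Z_+$, both independent of $\chi$, such that for every $f\in L^2(\E)$,
\[
\langle f,h_N\rangle\longrightarrow \kappa\int_{Z_+}f_l\,\overline\chi\,d\nu,
\]
where $f_l$ is the component of $f$ of mode $l$.
\end{claim}

\begin{proof}[Proof of the claim]
The right side is a bounded functional of $f$, because $|f_l|$ is constant on $\gamma$-circles and $Z_+$ is a cross-section. As $h_N$ is bounded, it is enough to test a family with dense span. For $f\in C_c^\infty(H)$, only finitely many of the products $\langle U^nf,G_n\rangle$ are non-zero, and the limit is zero.

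Let $f\in C_c^\infty(E_\gamma)$ have mode $j$. Then
\[
\langle U^nf,G_n\rangle=\int f\,\overline\chi\,e^{in(j\theta_\gamma-l\psi)}\,d\mu .
\]
If $j=0$, the phase has no critical point, since $d\psi\ne0$. If $j\neq0$, differentiating along $V_\delta$ shows that its critical points lie in $Z_+\cup Z_-$. On $Z_-$, the covectors $d\theta_\gamma$ and $d\psi$ are non-zero multiples of $dx_-$ and $dx_+$, so they are independent. On $Z_+$, we have $d\theta_\gamma=d\psi$. Thus for $j\ne l$ there are no critical points, and the integral is $O(1/n)$.

For $j=l$, the critical set is the hypersurface $Z_+$. The phase vanishes there, and its second derivative along $V_\delta$ does not. Stationary phase along the $\delta$-circles \cite[Chapter VIII, \S1.3]{Stein} gives
\[
\langle U^nf,G_n\rangle=\kappa'n^{-1/2}\int_{Z_+}f\,\overline\chi\,d\nu+O(1/n),
\]
with $\kappa'\ne0$. Summing over $n$ proves the claim, with $\kappa=\kappa'/m$.
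\end{proof}

Now let $f\in\mathcal D$. Since $P_\delta G_n=G_n$, the Cauchy--Schwarz inequality gives
\[
|\langle f,h_N\rangle|\le\frac{\|\chi\|}{\log N}\sum_{1\le n\le N,\ m\mid n}n^{-1/2}\|P_\delta U^nf\|=O\bigl((\log N)^{-1/2}\bigr).
\]
The restriction of $\chi$ to $Z_+$ is an arbitrary test function. By Claim \ref{clm:limit}, $f_l$ vanishes almost everywhere on the union of the $\gamma$-circles through $Z_+$, which is an open set. By Lemma \ref{lem:good}, countably many such sets cover almost all of $W$. This holds for every $l\neq0$, and $f_0=0$ by assumption, so $\one_Wf=0$.
\end{proof}

\section{Recovering a character from its elliptic simple closed curves}

We keep $Y$, $\gamma$ and $W$ from Section \ref{sec:tangency}, and assume $g\ge3$. We will show that the translates of $W$ separate characters up to $\iota$, and identify the functions that are invariant under the circle actions. We use the following result.

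\begin{theorem}[{\cite[Theorem 1.6]{MW}}]\label{thm:MW}
For $g\ge3$ and $|k|<2g-2$, the group $\Mod(S)$ acts ergodically on the set of characters in $\X_k$ for which some curve is not hyperbolic.
\end{theorem}

Let $\E^*$ be the set of generic characters in $\Mod(S)\cdot W$ for which some non-separating curve is elliptic. It is invariant under $\Mod(S)$ and $\iota$. It is conull in $\E$, by Theorem \ref{thm:MW} and Lemma \ref{lem:nonempty}, applied once to $Y$ and once to a four-holed sphere with connected complement.

\subsection{A supply of elliptic simple closed curves}

\begin{lemma}\label{lem:neighbors}
Let $\rho\in E_\alpha$ be generic, and let $i(\alpha,\beta)=1$. The set of $n\in\Z$ such that $\beta$ is elliptic for $\tau_\alpha^n\rho$ is infinite, and it determines $\theta_\alpha(\rho)$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_\alpha(\rho)$, and diagonalize $\rho(\alpha)$ in $\mathrm{SU}(1,1)$. The diagonal entries of $\rho(\beta)$ have modulus greater than $1$, since $\rho(\beta)$ does not commute with $\rho(\alpha)$. Hence
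\[
\tr^2_\beta(\tau_\alpha^n\rho)=R^2\sin^2\Bigl(\frac{n\theta+\omega}{2}\Bigr)
\]
for some $R>2$ and $\omega\in\R$. Our set consists of those $n$ with $n\theta+\omega\in(-\sigma,\sigma)$ modulo $2\pi$, where $\sigma=2\arcsin(2/R)\in(0,\pi)$. It is infinite because $\theta/\pi$ is irrational.

Let $\varepsilon_n$ be its indicator sequence. By equidistribution, for $\xi\neq0$ in $\R/2\pi\Z$, the mean of $\varepsilon_ne^{-in\xi}$ has modulus $|\sin(j\sigma)|/(\pi|j|)$ if $\xi=j\theta$, and vanishes if $\xi\notin\Z\theta$. This modulus is largest exactly at $\xi=\pm\theta$.
\end{proof}

\begin{lemma}\label{lem:cross}
For every $\rho\in\E^*$ and every finite set of curves, there is $\varphi\in\Mod(S)$ such that $\rho\in\varphi W$ and $\varphi\gamma$ crosses each curve in the set.
\end{lemma}

\begin{proof}
We use the inequality \cite[Proposition 3.4]{FM}
\begin{equation}\label{eq:twist}
i(\tau_\eta^n\beta,\beta')\ge|n|\,i(\eta,\beta)\,i(\eta,\beta')-i(\beta,\beta').
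\end{equation}
Choose $\varphi_0$ with $\rho\in\varphi_0W$, and add $\varphi_0\gamma$ to the given set. Let $\alpha$ be non-separating and elliptic for $\rho$. Choose $\beta$ with $i(\alpha,\beta)=1$ which crosses every curve of the set that does not cross $\alpha$. This can be arranged by applying a large power of a pseudo-Anosov map of $S\setminus\alpha$.

By Lemma \ref{lem:neighbors} and \eqref{eq:twist}, some $\eta=\tau_\alpha^n\beta$ is elliptic for $\rho$ and crosses every curve of the set. Since $\tau_\eta$ rotates the $\eta$-circle of $\rho$ and $W$ is open, $\rho$ lies in $\tau_\eta^r\varphi_0W$ for infinitely many $r$. By \eqref{eq:twist}, we may take $\varphi=\tau_\eta^r\varphi_0$ for a large such $r$.
\end{proof}

\subsection{Separation of characters}

Let $\mathcal N$ be the graph whose vertices are the non-separating curves, with an edge between two curves that meet exactly once. It is connected, and the twists about its vertices generate $\Mod(S)$ \cite[Chapter 4]{FM}.

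\begin{proposition}\label{prop:determine}
If $\rho,\rho'\in\E^*$ have the same elliptic non-separating curves, then $\rho'=\rho$ or $\rho'=\iota\rho$.
\end{proposition}

\begin{proof}
We first show that $\tr_\beta^2(\rho)=\tr^2_\beta(\rho')$ for every non-separating $\beta$. We argue for all such pairs $(\rho,\rho')$ at once, by induction on the distance in $\mathcal N$ from $\beta$ to a curve $\alpha$ that is elliptic for $\rho$. At distance zero, this is Lemma \ref{lem:neighbors}.

Otherwise, let $\alpha'$ be a neighbor of $\alpha$ closer to $\beta$. For infinitely many $n$, the curve $\alpha'$ is elliptic for $\tau_\alpha^n\rho$, and induction gives $\tr_\beta^2(\tau_\alpha^n\rho)=\tr_\beta^2(\tau_\alpha^n\rho')$. Both sides are trigonometric polynomials in $n\theta$, where $\theta=\theta_\alpha(\rho)=\theta_\alpha(\rho')$. They agree at infinitely many points of the circle, so they agree at $n=0$.

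Now present $S$ as a $4g$-gon with opposite sides identified. The loops $s_1,\dots,s_{2g}$ through the center and the midpoints of opposite sides generate $\pi$, and any two meet exactly once. The half turn $h$ of the polygon inverts each of them. Lift $\rho(s_j)$ and $\rho'(s_j)$ to matrices $M_j$ and $M_j'$ of the same positive trace. For $j\ne l$, the curves $s_js_l^{\pm1}$ are simple and non-separating, and
\[
\tr M_jM_l+\tr M_jM_l^{-1}=\tr M_j\tr M_l=\tr M'_jM'_l+\tr M'_jM_l'^{-1}.
\]
Corresponding summands agree up to sign, and neither they nor their sum vanish. Thus $\tr M_jM_l=\tr M_j'M_l'$.

The traceless parts of the two tuples therefore have the same Gram matrix. By irreducibility, each tuple spans a non-degenerate subspace of $\mathfrak{sl}(2,\R)$. By Witt's theorem, they differ by an element of $\mathrm O(2,1)=\PGL(2,\R)\times\{\pm1\}$. Negating the traceless part inverts a matrix, so up to $\iota$ we have $\rho'=\rho$ or $\rho'=h\rho$. Since $g\ge3$, the class $h$ is not central, so it moves some non-separating curve. The second possibility would give two distinct curves the same squared trace under $\rho$, contrary to genericity.
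\end{proof}

\begin{corollary}\label{cor:generate}
Let $\alpha$ be a curve. Up to null sets, the sets $\varphi W$ for which $\varphi\gamma$ crosses $\alpha$ cover $\E$ and generate the $\sigma$-algebra of $\iota$-invariant Borel subsets of $\E$.
\end{corollary}

\begin{proof}
They cover $\E^*$ by Lemma \ref{lem:cross}. A countable family of Borel sets that separates the points of a standard Borel space generates its $\sigma$-algebra. So it suffices to separate the points of $\E^*/\iota$.

Suppose that $\rho,\rho'\in\E^*$ belong to the same sets of our family, and let $\beta$ be elliptic for $\rho$. By Lemma \ref{lem:cross}, choose $\varphi$ such that $\rho\in\varphi W$ and $\varphi\gamma$ crosses $\alpha$ and $\beta$. Then $\rho\in\tau_\beta^n\varphi W$ for infinitely many $n$. The curve $\tau_\beta^n\varphi\gamma$ crosses $\alpha$ for all large $|n|$: this follows from \eqref{eq:twist} if $\beta$ crosses $\alpha$, and otherwise from $\tau_\beta\alpha=\alpha$. Hence $\tau_\beta^n\varphi\gamma$ is elliptic for $\rho'$ for infinitely many $n$. By Lemma \ref{lem:degree} and genericity, $\beta$ is elliptic for $\rho'$. The argument is symmetric, so Proposition \ref{prop:determine} applies.
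\end{proof}

\subsection{Invariant functions}

\begin{proposition}\label{prop:invariant}
If $u\in L^\infty(\E)$ is $\Phi_\alpha$-invariant on $E_\alpha$ for every $\alpha\in\Mod(S)\cdot\gamma$, then $u$ is a function of the Euler number. Consequently, the ranges of the projections $N_\alpha$, for $\alpha\in\Mod(S)\cdot\gamma$, span a dense subspace of $L^2(\E)$.
\end{proposition}

\begin{proof}
Let $\beta$ be any curve, and let $u_j$ be the component of $u|_{E_\beta}$ of mode $j\ne0$ for $\Phi_\beta$. Take $\alpha\in\Mod(S)\cdot\gamma$ crossing $\beta$, and $f\in C_c(E_\alpha\cap E_\beta)$. The function $U_\beta^nu$ satisfies the same hypothesis as $u$, so
\[
\langle U_\beta^nu,\,e^{ijn\theta_\beta}f\rangle=\langle U_\beta^nu,\,P_\alpha(e^{ijn\theta_\beta}f)\rangle .
\]
The left side tends to $\langle u_j,f\rangle$ by \eqref{eq:RL}. The right side tends to zero by Lemma \ref{lem:osc}(b), since the averaged functions are supported in a fixed compact set. By Lemma \ref{lem:cross}, these sets $E_\alpha$ cover almost all of $E_\beta$. Hence $u_j=0$, and $u$ is $\tau_\beta$-invariant on $E_\beta$.

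Consider the equivalence relation on $\E^*$ generated by $\rho\sim\tau_\beta\rho$ for $\rho\in E_\beta$. The group $\Mod(S)$ permutes its classes. The stabilizer of a class contains $\tau_\beta$ whenever $\beta$ is elliptic at some point of that class. By Lemma \ref{lem:neighbors}, the vertices of $\mathcal N$ with this property form a non-empty set closed under adjacency, so every vertex has it. Each class is therefore a $\Mod(S)$-orbit. Thus $u$ is $\Mod(S)$-invariant, and Theorem \ref{thm:MW} gives the first assertion.

If $f\in L^2(\E)$ is annihilated by all of the $N_\alpha$, then the first assertion applies to $\min(|f|,1)$. Each $\E_k$ has infinite measure: by Lemmas \ref{lem:nonempty} and \ref{lem:degree}, the twist about a boundary curve of $Y$ has a set of non-recurrent points of positive measure in $\E_k$. So $f=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In case (i), choose $Y$ with connected complement, so that $\gamma$ and $\delta$ are non-separating. In case (ii), choose $Y$ whose complement has four components of positive genus, so that $\gamma$ and $\delta$ are separating. In either case, $\Gamma$ contains a non-trivial power of the twist about every translate of $\gamma$ or $\delta$.

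Let $\M$ be the von Neumann algebra on $L^2(\E)$ generated by $\Gamma$. By Lemma \ref{lem:fixed}, it contains $P_\gamma$ and $P_\delta$. Choose $m$ with $\tau_\gamma^m\in\Gamma$. The space $\mathcal D$ of Proposition \ref{prop:tangency} is preserved by the commutant of $\M$, so the projection onto its closure belongs to $\M$. Subtracting that projection from $1-P_\gamma$, we obtain $\one_W(1-P_\gamma)\in\M$. The same reasoning applies to every translate of $Y$, and so
\[
Q_\varphi\overset{\mathrm{def}}{=}\one_{\varphi W}(1-P_{\varphi\gamma})\in\M\qquad\text{for all }\varphi\in\Mod(S).
\]
We pass from these projections to multiplication operators in three steps. Let $\mathcal A$ be the algebra of $\iota$-invariant functions in $L^\infty(\E)$, and let $\alpha,\beta\in\Mod(S)\cdot\gamma$. For $u\in\mathcal A$, write $u^\alpha$ for its average over $\alpha$-circles.

\medskip\noindent
\emph{Step 1: $u^\alpha N_\alpha\in\M$ for all $u\in\mathcal A$.}
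Let $K=\varphi_1W\cap\dots\cap\varphi_rW$, where $r\ge1$ and each $\varphi_j\gamma$ crosses $\alpha$. Put $Q=Q_{\varphi_1}\cdots Q_{\varphi_r}$. Applying Lemma \ref{lem:osc}(b) once for each factor gives
\begin{equation}\label{eq:Q}
\bigl\|(Q-\one_K)\,e^{i\lambda\theta_\alpha}f\bigr\|\to0\quad\text{as }|\lambda|\to\infty,\qquad f\in L^2(E_\alpha).
\end{equation}
If $f$ and $f'$ have non-zero modes $j$ and $j'$ for $\Phi_\alpha$, then \eqref{eq:Q} and \eqref{eq:RL} give
\[
\langle QU_\alpha^nf,U_\alpha^nf'\rangle=\int_Kf\,\overline{f'}\,e^{i(j-j')n\theta_\alpha}\,d\mu+o(1)\longrightarrow\langle\one_K^\alpha f,f'\rangle .
\]
If instead $f$ vanishes on $E_\alpha$, then $\one_{\varphi_jW}U_\alpha^nf\to0$ by Lemma \ref{lem:degree} and dominated convergence. Both $QU_\alpha^nf$ and $Q^*U_\alpha^nf$ then tend to zero. Letting $n\to\infty$ with $\tau_\alpha^n\in\Gamma$, we conclude that
\[
(1-P_\alpha)\,U_\alpha^{-n}QU_\alpha^n\,(1-P_\alpha)\longrightarrow\one_K^\alpha N_\alpha
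\]
in the weak operator topology, and the limit lies in $\M$.

The functions $u$ with $u^\alpha N_\alpha\in\M$ form a vector space closed under bounded almost everywhere convergence. It contains every $\one_K$. By inclusion--exclusion and Corollary \ref{cor:generate}, it contains the constants. By the same corollary and the monotone class theorem, it contains $\mathcal A$.

\medskip\noindent
\emph{Step 2: $N_\alpha uN_\alpha\in\M$ for all $u\in\mathcal A$.}
By Step 1, $R_\lambda=e^{i\lambda\theta_\alpha}N_\alpha$ belongs to $\M$. By \eqref{eq:Q}, the operators $R_\lambda^*QR_\lambda$ converge strongly to $N_\alpha\one_KN_\alpha$. The monotone class argument applies again.

\medskip\noindent
\emph{Step 3: $N_\alpha uN_\beta\in\M$ for all $u\in\mathcal A$.}
By Lemma \ref{lem:cross}, we may assume that $u$ is supported in $E_\eta$ for a curve $\eta$ crossing both $\alpha$ and $\beta$. Put $w_\lambda=e^{i\lambda\theta_\eta}\one_{E_\eta}\in\mathcal A$. By Step 2, the product
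\[
(N_\alpha\,u\overline{w_\lambda}\,N_\alpha)\,(N_\beta\,w_\lambda\,N_\beta)
\]
lies in $\M$. By Lemma \ref{lem:osc}(b), the two middle projections may be replaced by $\one_{E_\alpha}$ and $\one_{E_\beta}$ as $\lambda\to\infty$. The product therefore converges strongly to $N_\alpha uN_\beta$.

\medskip
Now let $T$ be a bounded operator commuting with $\Gamma$, and hence with $\M$. In particular, $T$ commutes with $N_\alpha$ and $N_\beta$. For $u\in\mathcal A$, Step 3 gives
\[
N_\alpha(T\circ u-u\circ T)N_\beta=0 .
\]
By the density statement in Proposition \ref{prop:invariant}, $T$ commutes with $\mathcal A$. Since $\iota$ acts freely, a Borel fundamental domain identifies $L^2(\E)$ with $L^2(\E/\iota;\mathbb C^2)$, and $T$ with a bounded measurable field of $2\times2$ matrices. Equivalently,
\[
Tf=uf+v\,(f\circ\iota)
\]
for unique $u,v\in L^\infty(\E)$. By uniqueness, $u$ and $v$ are $\Gamma$-invariant. A non-trivial power of $\tau_\alpha$ is an irrational rotation on almost every $\alpha$-circle, so $u$ and $v$ are $\Phi_\alpha$-invariant for all $\alpha\in\Mod(S)\cdot\gamma$. By Proposition \ref{prop:invariant}, they are functions of the Euler number.

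Conversely, every operator of this form commutes with $\Mod(S)$. The assertions about irreducibility and inequivalence follow from Schur's lemma. \qed

\begin{proof}[Proof of Corollary \ref{cor:goldman}]
By \cite[Theorem 1.2]{Lin}, every representation of Euler number zero has a non-hyperbolic curve. By Lemma \ref{lem:generic}, $\E_0$ is then conull in $\X_0$, and the first assertion follows. If $\Mod(S)$ is ergodic on $\X_k$, the non-empty invariant open set $\E_k$ is conull, so $L^2(\X_k)$ is irreducible for $0<|k|\le 2g-4$. Conversely, irreducibility under $\Gamma$ implies ergodicity of $\Gamma$, and hence of $\Mod(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
An isomorphism as in (a) defines a unitary intertwiner $L^2(\E_k)\to L^2(\E_{k'})$, once composition is weighted by the square root of the Radon--Nikodym derivative. Extending it by zero and applying Theorem \ref{thm:main}, we see that it is a linear combination of the identity and $\iota$. It preserves disjointness of supports, so only one of the two occurs.

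In (b), conditional expectation is a non-zero orthogonal projection commuting with $\Gamma$. For $k\neq0$ it must be the identity. For $k=0$ it could also be the projection onto the even or the odd functions, and the latter is excluded because conditional expectation preserves positivity.
\end{proof}

\end{document}
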